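# Prediction Accuracy of Learning in Games beyond the Linear Regime: A Sharp Heisenberg Inequality for Follow-the-Regularized-Leader

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how accurately Follow-the-Regularized-Leader (FTRL) can be predicted in a two-player zero-sum game with a random initial state. Feng, Piliouras and Wang (2024) computed covariance growth rates for the Euclidean regularizer. For other regularizers they gave a Heisenberg-type inequality, assuming small noise and bounded derivatives of the flow. We prove an inequality that needs neither assumption. In every matrix game, with any strongly convex regularizers, continuous-time FTRL satisfies $\Delta X_\alpha\,\Delta y_\alpha\ge\hbar\,\mathbb E[x_\alpha]$ at all times. Here $x_\alpha$ is the probability of playing strategy $\alpha$, and $\hbar>0$ is an explicit constant fixed at initialization. The inequality is sharp: multiplicative weights comes arbitrarily close to equality, and can fall below any fixed fraction of the Gromov width. We also determine growth rates for general regularizers. Under noise of full support each variance is $\Theta(1)$ or $\Theta(t^2)$, and the equilibrium set decides which. Both results have versions for the Euler and Symplectic discretizations.

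## 1 Introduction

FTRL is the template behind multiplicative weights (MWU) and gradient descent-ascent. In zero-sum games its strategies usually do not settle down. Given a fully mixed equilibrium, continuous-time orbits recur (Mertikopoulos et al., 2018) and discrete-time orbits move away from it (Bailey & Piliouras, 2018). An observer who wants to forecast play must therefore follow the orbit, carrying along any error in the initial state.

Cheung et al. (2022) measured this error by differential entropy. Feng, Piliouras and Wang (2024), henceforth FPW, showed that entropy is constant under alternating play and turned to covariances. They use the Hamiltonian coordinates of Bailey & Piliouras (2019), in which the cumulative strategy $X$ is a position and the cumulative payoff $y$ is a momentum. Their Theorem 5.1 gives growth rates for unconstrained Euclidean FTRL, which is a linear system. Their Theorem 5.4 states, for general regularizers, that
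$$\Delta X_\alpha(t)\,\Delta y_\alpha(t)\ge \frac{w_L}{\sqrt2\,\pi},$$
where $w_L$ is the linear Gromov width of the initial covariance ellipsoid. It assumes sufficiently small noise and bounded higher derivatives of the flow, and is derived by linearizing and applying a theorem of Hsiao & Scheeres (2007). To our knowledge these remain the strongest results on the covariance of FTRL.

Both results rest on linear dynamics. The derivatives of a nonlinear flow typically grow with time, so at a given noise level the second result covers only an initial time interval. The first says nothing about MWU. This leads to the question:

*Which limits on prediction hold for all time when the learning dynamics is nonlinear?*

**Our contributions.**

- We prove a Heisenberg inequality for all matrix games, regularizers and times, with no smallness or derivative assumption on the noise or the flow (Theorem 5.3). For MWU and any strategy used in equilibrium, noise of variance $\sigma^2$ gives $\inf_t\Delta X_\alpha\Delta y_\alpha=\Theta(\sigma^2)$ (Corollary 5.4).
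- We show that this inequality is sharp, and that no game-independent multiple of the Gromov width is a lower bound at all times (Theorem 4.2). Where linearization is valid, we raise the constant $1/\sqrt2$ to $1-o(1)$ for Gaussian noise (Proposition 4.1).
- We determine the order of every variance in continuous-time FTRL with general regularizers, both on simplices and without constraints (Theorem 5.1). For alternating MWU the same dichotomy between bounded and quadratic growth holds for exponentially many steps (Theorem 5.2).

**Technical innovations.** We replace linearization by two exact symmetries, shifting time and adding a constant to all payoffs; see Ota & Fujimoto (2025) for symmetries of the FTRL Hamiltonian. The Cramér–Rao inequality turns each symmetry into a variance bound. For time shifts this is the device behind classical speed limits (Ito & Dechant, 2020; Nicholson et al., 2020).

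For sharpness we build a game that squeezes out all the variance not protected by these symmetries. That symplectic rigidity fails in measure goes back to Katok (1973), and Kazandjian et al. (2025) study the rearrangement of densities by time-dependent potentials. Our construction must in addition control second moments and fit inside an autonomous convex system. It uses a sawtooth as in Alberti (1991) and log-sum-exp approximation as in Calafiore et al. (2020).

The growth rates combine the monotonicity of the Fenchel coupling (Mertikopoulos et al., 2018) with Hoffman's error bound and a minimax argument that traps orbits near prescribed equilibria.

## 2 Preliminaries

**Learning in games.** Player 1 chooses $x$ to maximize $\langle x,A\tilde x\rangle$, and player 2 chooses $\tilde x$ to minimize it, where $A\in\mathbb R^{n\times m}$. Their regularizers $h$ and $\tilde h$ are $\kappa$-strongly convex. We consider two settings.

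- **(S)** The strategy sets are the simplices $\Delta_n,\Delta_m$, and the regularizers are continuous on them.
- **(U)** The strategy sets are $\mathbb R^n,\mathbb R^m$, and the regularizers have Lipschitz gradients.

Let $\mathcal P\times\mathcal Q$ be the set of Nash equilibria. In (S), with $v$ the value of the game,
$$\mathcal P=\{p\in\Delta_n:A^\top p\ge v\mathbf 1\},\qquad \mathcal Q=\{q\in\Delta_m:Aq\le v\mathbf 1\}.$$
In (U), $\mathcal P=\ker A^\top$ and $\mathcal Q=\ker A$.

**Follow-the-Regularized-Leader.** A player with cumulative payoff $y$ plays $\nabla h^*(y)$, where $h^*(y)=\max_x\{\langle x,y\rangle-h(x)\}$. The map $\nabla h^*$ is Lipschitz, and every strategy $p$ satisfies
$$h(p)+h^*(y)-\langle p,y\rangle\ge\tfrac\kappa2|\nabla h^*(y)-p|^2.\tag{1}$$
In (S) we also have $\nabla h^*(y+c\mathbf 1)=\nabla h^*(y)$. The negative entropy $\sum_\alpha x_\alpha\log x_\alpha$ gives MWU, and dividing it by $\beta$ sets the learning rate to $\beta$.

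**Measure of observer uncertainty.** We write $\Delta$ for standard deviation. For a covariance matrix $\Sigma\succ0$ on $\mathbb R^{2n}$, let $\nu(\Sigma)$ be its smallest symplectic eigenvalue, and let $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. By Williamson's normal form, $\Sigma+i\nu J\succeq0$, and the ellipsoid $\{z^\top\Sigma^{-1}z\le1\}$ has width $w_L=\pi\nu$ (de Gosson, 2006).

## 3 Setup

**Canonical coordinates.** The state is $Z=(X,y)\in\mathbb R^{2n}$, the cumulative strategy and payoff of player 1. For a fixed vector $b\in\mathbb R^m$, put
$$x=\nabla h^*(y),\qquad \tilde y=b-A^\top X,\qquad \tilde x=\nabla\tilde h^*(\tilde y).$$
Continuous-time FTRL is the system
$$\dot Z=V(Z):=(x,A\tilde x),$$
with Hamiltonian $H=h^*(y)+\tilde h^*(\tilde y)$. The field $V$ is Lipschitz and divergence-free. Its flow $\phi_t$ is Lipschitz and preserves both volume and $H$.

**Discretizations.** With step size $\eta$, the Euler scheme is $Z^{j+1}=Z^j+\eta V(Z^j)$. The Symplectic scheme is
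$$y^{j+1}=y^j+\eta A\tilde x^j,\qquad X^{j+1}=X^j+\eta\nabla h^*(y^{j+1}).$$
With entropy regularizers these are simultaneous and alternating MWU (FPW, Proposition 3.1). In either scheme, player 1 plays $x^j=(X^{j+1}-X^j)/\eta$ at step $j$.

**Random initialization.** As in FPW, the initial state $Z_0$ is random; we start the clock when the noise is introduced. We call its density $\rho$ *regular* if $\mathbb E|Z_0|^2<\infty$ and $\sqrt\rho$ is $C^1$ with square-integrable gradient. The score $s=\nabla\log\rho$ then satisfies $\mathbb E|s(Z_0)|^2<\infty$. Every nondegenerate Gaussian is regular.

## 4 Deficiency of the Gromov Width

The Gromov width is the right bound as long as the flow is nearly linear on the scale of the noise.

**Proposition 4.1.** *Let $Z_0\sim\mathcal N(\mu,\Sigma)$ with $\Sigma\succ0$, and let $(X,y)=\phi(Z_0)$ for a $C^2$ symplectic map $\phi$. If the components $X_\alpha$ and $y_\alpha$ of $\phi$ have Hessians of operator norm at most $K$, then*
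$$\Delta X_\alpha\,\Delta y_\alpha\ge(1-K^2\operatorname{tr}\Sigma)\,\nu(\Sigma).$$

This gives the inequality of FPW for Gaussian noise under the explicit condition $K^2\operatorname{tr}\Sigma\le1-1/\sqrt2$. Without such a condition the bound fails, already for MWU.

**Theorem 4.2.** *Let $n\ge3$, let $p\in\Delta_n$ be fully mixed, and fix $\alpha\in[n]$ and $\delta>0$. Put $P=\operatorname{diag}(p)$ and*
$$Z_0\sim\mathcal N\big((0,\log p),\ \sigma^2\operatorname{diag}(P,P^{-1})\big),\qquad\text{so that }\nu=\sigma^2.$$
*For every sufficiently small $\sigma$ there are $m,A,b$ and a time $T$ such that continuous-time MWU, with learning rates $1$ and $m$, satisfies*
$$\Delta X_\alpha(T)\,\Delta y_\alpha(T)\le(1+\delta)\,p_\alpha\,\nu.$$

Since $p_\alpha$ can be arbitrarily small, no bound of the form $c\,w_L$ with a universal $c>0$ holds at all times. This does not contradict FPW, because the game depends on $\sigma$ and the derivatives of its flow are not uniformly bounded. Both proofs are in Appendix A.

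## 5 Covariance in FTRL

### 5.1 Growth rates with general regularizers

Let
$$\mathcal D=\mathcal P\times A\mathcal Q\subset\mathbb R^{2n}$$
be the set of velocities of $Z$ under equilibrium play. Let $L$ be the linear span of $\mathcal D-\mathcal D$.

**Theorem 5.1.** *Consider continuous-time FTRL in setting (S) or (U), with a regular density $\rho>0$.*

1. *If $\ell\perp L$, then $\operatorname{Var}\langle\ell,Z_t\rangle=O(1)$. For every other $\ell$ it is $\Theta(t^2)$ as $t\to\infty$.*
2. *Exactly $\dim L$ eigenvalues of $\operatorname{Cov}(Z_t)$ are $\Theta(t^2)$. The others are $O(1)$.*
3. *For every $\alpha$, $\inf_{t\ge0}\Delta X_\alpha(t)>0$ and $\inf_{t\ge0}\Delta y_\alpha(t)>0$.*

Thus $\operatorname{Var}X_\alpha(t)=\Theta(1)$ if $p_\alpha$ is the same for all $p\in\mathcal P$, and it is $\Theta(t^2)$ otherwise. The same holds for $y_\alpha$, with $(Aq)_\alpha$ for $q\in\mathcal Q$ in place of $p_\alpha$. The orders do not depend on the regularizers. In particular, a unique equilibrium keeps all variances bounded.

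In (U) we have $L=\ker A^\top\times\{0\}$. This extends the continuous-time dichotomy of FPW between singular and nonsingular $AA^\top$ to nonlinear dynamics, and identifies which coordinates grow. Part 3 shows that the inequality "$\Delta X_\alpha\Delta y_\alpha\ge$ positive constant" holds forever, because each factor has its own floor.

On simplices the state moves at bounded speed, so neither discretization can have exponentially growing variance. The dichotomy persists for as long as the energy is nearly conserved.

**Theorem 5.2.** *In setting (S), with a regular density $\rho>0$, there are $c,C,\eta_0>0$ such that the following holds for $\eta\le\eta_0$, unit vectors $\ell$, and $t=\eta j\ge C$:*
$$\operatorname{Var}\langle\ell,Z^j\rangle\le C\ \text{ if }\ell\perp L,\qquad ct^2\le\operatorname{Var}\langle\ell,Z^j\rangle\le Ct^2\ \text{ if }\ell\in L.$$
*It holds for $j\le c/\eta^2$ in either scheme with any regularizers, and for $j\le e^{c/\eta}$ in alternating MWU.*

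The last claim uses an energy estimate of Nan & Kroer (2026). The proofs are in Appendix B.

### 5.2 A sharp Heisenberg inequality

Let $\mathbf e=(0,\mathbf 1)\in\mathbb R^{2n}$. Let $\mathcal I$ be the $2\times2$ matrix of second moments of $\langle V,s\rangle$ and $\langle\mathbf e,s\rangle$, both evaluated at $Z_0$. Denote its diagonal entries by $I_V$ and $I_{\mathbf e}$, and put
$$\hbar=(\det\mathcal I)^{-1/2}\ge(I_VI_{\mathbf e})^{-1/2}.$$

**Theorem 5.3.** *Consider continuous-time FTRL in setting (S), with any regular density. Then $0<\hbar<\infty$, and for all $t\ge0$ and all $\alpha$,*
$$\Delta X_\alpha(t)\,\Delta y_\alpha(t)\ \ge\ \sqrt{\operatorname{Var}X_\alpha(t)\operatorname{Var}y_\alpha(t)-\operatorname{Cov}(X_\alpha(t),y_\alpha(t))^2}\ \ge\ \hbar\,\mathbb E[x_\alpha(t)].\tag{2}$$
*Moreover:*

1. *$\Delta X_\alpha(t)\ge\mathbb E[x_\alpha(t)]/\sqrt{I_V}$ and $\Delta y_\alpha(t)\ge1/\sqrt{I_{\mathbf e}}$.*
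2. *If $Z_0$ is Gaussian with covariance $\Sigma\succeq\sigma^2I$, then $\hbar\ge\sigma^2/\sqrt{n(1+a^2)}$, where $a$ is the largest Euclidean norm of a column of $A$.*
3. *The games in Theorem 4.2 can be chosen so that $\hbar\,\mathbb E[x_\alpha(T)]\ge(1-\delta)p_\alpha\nu$.*

By part 3, the two ends of (2) can both be arbitrarily close to $p_\alpha\nu$, for every $p_\alpha\in(0,1)$. Hence neither the constant nor the weight $\mathbb E[x_\alpha]$ can be improved. The bound in part 2 does not depend on the regularizers or on $m$.

For MWU, the weight stays bounded below on every strategy used in equilibrium.

**Corollary 5.4.** *In setting (S), let $h$ be the negative entropy, and suppose $p_\alpha>0$ for some $p\in\mathcal P$. Let $Z_0\sim\mathcal N(\mu,\sigma^2I)$ with $\sigma\le1$. There is $c>0$, independent of $\sigma$, such that*
$$c\,\sigma^2\le\inf_{t\ge0}\Delta X_\alpha(t)\,\Delta y_\alpha(t)\le\sigma^2.$$

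The inequality also holds in discrete time, with no limit on the number of steps.

**Proposition 5.5.** *In setting (S) there is $c>0$, depending only on $A$ and $\kappa$, with the following property. If $Z^0\sim\mathcal N(\mu,\sigma^2I)$, $\sigma\le1$ and $\eta\le c\sigma$, then both schemes satisfy*
$$\Delta X^j_\alpha\,\Delta y^j_\alpha\ge c\,\sigma^2\,\mathbb E[x^j_\alpha]\qquad\text{for all }j\text{ and }\alpha.$$

These results are proved in Appendix C.

## 6 Examples

Two small games show that the Euclidean rates are not a guide to the rates on simplices.

**Matching pennies.** For $A=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$ the matrix $AA^\top$ is singular, so $\operatorname{Var}X_\alpha=\Theta(t^2)$ in (U). In (S) the equilibrium is unique, and every variance is $\Theta(1)$ for all regularizers.

**Unpredictable payoffs.** For $A=\begin{pmatrix}0&0\\1&-1\end{pmatrix}$ in (S), we have $\mathcal P=\{(1,0)\}$ and $\mathcal Q=\{q:q_1\le\frac12\}$. Both cumulative strategies have variance $\Theta(1)$, while the cumulative payoff of the second strategy has variance $\Theta(t^2)$. This cannot happen in (U).

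## 7 Conclusion

Beyond the linear regime, the limit on prediction in FTRL is set by two symmetries rather than by the Gromov width, and the growth of covariance is set by the equilibrium set. Two questions remain open. Our discrete-time growth rates hold only up to the horizons of Theorem 5.2. Also, for strategies that die out, Theorem 5.1 gives a positive floor at all times, but we do not know its order as the noise vanishes.

## Appendix A. Proofs for Section 4

### A.1 Proof of Proposition 4.1

Let $g_1,g_2$ be the gradients of the two components at $Z_0$, and let $\bar g_1,\bar g_2$ be their means. Since $\phi$ is symplectic, $g_1^\top Jg_2=1$. The gradients are $K$-Lipschitz, so $\mathbb E|g_i-\bar g_i|^2\le K^2\operatorname{tr}\Sigma$. Hence
$$\bar g_1^\top J\bar g_2=1-\mathbb E\big[(g_1-\bar g_1)^\top J(g_2-\bar g_2)\big]\ge1-K^2\operatorname{tr}\Sigma.$$

Let $M$ be the matrix with rows $\bar g_1,\bar g_2$. By Gaussian integration by parts, the cross-covariance of $(X_\alpha,y_\alpha)$ with $Z_0$ is $M\Sigma$. Linear regression on $Z_0$ then shows that the covariance matrix of $(X_\alpha,y_\alpha)$ dominates $M\Sigma M^\top$. Finally, $M(\Sigma+i\nu J)M^\top\succeq0$, and taking its determinant gives $\det(M\Sigma M^\top)\ge\nu^2(\bar g_1^\top J\bar g_2)^2$. ∎

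### A.2 Squeezing by shears

Let $(\xi,\zeta)\in\mathbb R^d\times\mathbb R^d$ with $d\ge2$. Write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. A *shear* is a map $(\xi,\zeta)\mapsto(\xi,\zeta-\nabla w(\xi))$ or $(\xi,\zeta)\mapsto(\xi+\nabla u(\zeta),\zeta)$, with $u,w\in C_b^\infty$. Let $\|\cdot\|_2$ denote the $L^2$ norm of a random variable.

**Lemma A.1.** *For every square-integrable random vector $(\xi,\zeta)$ and every $\varepsilon>0$, some composition of four shears maps it to a vector $(\xi'',\zeta'')$ with $\|\xi_1''\|_2,\|\zeta_1''\|_2\le3\varepsilon$.*

*Proof.* We first find two shears whose output $(\xi',\zeta')$ satisfies
$$\|\xi_1'\|_2\le2\varepsilon,\qquad|\zeta_1'-\zeta_1|\le\varepsilon.\tag{3}$$
The first shear copies $\xi_1$ into $\zeta_2$, and the second subtracts the copy from $\xi_1$.

Let $r_R$ be smooth and equal to the identity on $[-R,R]$, with $0\le r_R'\le1$ and $r_R'=0$ outside $[-2R,2R]$. Then $|r_R|\le2R$. Given $\Lambda,\gamma>0$, there is a smooth periodic function $\psi$ with
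$$|\psi|\le\varepsilon/\Lambda,\qquad\Pr(\psi'(\xi_2)\ne1)\le\gamma.$$
Indeed, take a smooth $1$-periodic $\psi_0$ with $\psi_0'=1$ off a set of measure $\gamma$ per period. Put $\psi=\lambda\psi_0(\cdot/\lambda+\omega)$ with $\lambda$ small. Averaging over $\omega\in[0,1]$ yields a suitable $\omega$.

Apply the shears given by
$$w=-\Lambda\,r_R(\xi_1)\psi(\xi_2),\qquad u=-r_{R'}(\zeta_1)\,r_R(\zeta_2/\Lambda),$$
in this order. They produce
$$\zeta_1'=\zeta_1+\Lambda r_R'(\xi_1)\psi(\xi_2),\qquad\zeta_2'=\zeta_2+\Lambda r_R(\xi_1)\psi'(\xi_2),\qquad\xi_1'=\xi_1-r_{R'}'(\zeta_1')\,r_R(\zeta_2'/\Lambda).$$
So $|\zeta_1'-\zeta_1|\le\varepsilon$ and $|\xi_1'|\le3\max(|\xi_1|,R)$ always.

Let $E$ be the event that $\psi'(\xi_2)=1$, $|\zeta_1|\le R'-\varepsilon$ and $|\zeta_2|\le\varepsilon\Lambda$. On $E\cap\{|\xi_1|\le R\}$,
$$|\xi_1'|=|r_R(\xi_1)-r_R(\xi_1+\zeta_2/\Lambda)|\le\varepsilon.$$
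Therefore
$$\mathbb E[(\xi_1')^2]\le\varepsilon^2+9\,\mathbb E[\xi_1^2;\,|\xi_1|>R]+9R^2\Pr(E^c).$$
Choosing first $R$ large, and then $R',\Lambda,1/\gamma$ large, gives (3).

Now apply the same construction to $(\xi',\zeta')$ with the roles of the two blocks exchanged. This gives $\|\zeta_1''\|_2\le2\varepsilon$ and $|\xi_1''-\xi_1'|\le\varepsilon$. ∎

**Lemma A.2.** *For every $\varepsilon>0$ there are $T>0$ and $W\in C_b^\infty(\mathbb R\times\mathbb R^d)$, with $\|\nabla_\xi^2W\|\le\frac12$, such that the solution of*
$$\dot\xi=\zeta,\qquad\dot\zeta=-\xi-\nabla_\xi W(t,\xi)\tag{4}$$
*with standard Gaussian initial data satisfies $\|\xi_1(T)\|_2,\|\zeta_1(T)\|_2\le\varepsilon$.*

*Proof.* Use the rotating frame
$$\xi^\circ=\xi\cos t-\zeta\sin t,\qquad\zeta^\circ=\xi\sin t+\zeta\cos t,$$
which agrees with $(\xi,\zeta)$ at multiples of $2\pi$. In this frame (4) reads
$$(\dot\xi^\circ,\dot\zeta^\circ)=(\sin t\,\nabla_\xi W,\ -\cos t\,\nabla_\xi W),$$
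with $\nabla_\xi W$ evaluated at $\xi=\xi^\circ\cos t+\zeta^\circ\sin t$.

To imitate the shear given by $w$, use a time window of $N$ full periods and put $W=\chi(t)w(\xi)$. Here $\chi\ge0$ is smooth with $\int\chi=1$, and is supported in the interior of the window and within distance $\tau$ of $2\pi\mathbb Z$. For each $\tau$, taking $N$ large lets us make $\chi$ so small that $\|\nabla_\xi^2W\|\le\frac12$.

The vector field then differs from $\chi(t)(0,-\nabla w(\xi^\circ))$ by at most $C\tau\chi(t)(1+|(\xi^\circ,\zeta^\circ)|)$. The latter field integrates exactly to the shear. By Gronwall's inequality with respect to $\chi\,dt$, the map across the window is within $C'\tau(1+|z|)$ of the shear at each point $z$, where $C'$ depends only on $w$.

For the shear given by $u$, take $W=\chi(t)u(\xi)$ with $\chi$ supported near $\pi/2+2\pi\mathbb Z$. The reference field is now $\chi(t)(\nabla u(\zeta^\circ),0)$, and the same estimate holds.

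Concatenate four windows for the shears of Lemma A.1, applied with $\varepsilon/6$. Shears are Lipschitz, so the total error is $O(\tau)(1+|z|)$. Its $L^2$ norm is below $\varepsilon/2$ for small $\tau$. ∎

### A.3 Proof of Theorem 4.2 and Theorem 5.3(3)

**Step 1: coordinates.** Let $d=n-1$. Choose an orthogonal matrix $O=[\sqrt p,\ O']$ whose row $\alpha$ is $(\sqrt{p_\alpha},\sqrt{1-p_\alpha},0,\dots,0)$. For this, take the second column to be the normalized projection of the $\alpha$th basis vector onto $(\sqrt p)^\perp$. Make the symplectic change of variables
$$X=P^{1/2}O\,(S,\xi),\qquad y=\log p+P^{-1/2}O\,(\theta,\zeta),$$
with $S,\theta\in\mathbb R$ and $\xi,\zeta\in\mathbb R^d$. Initially $(S,\xi,\theta,\zeta)=\sigma G$ for a standard Gaussian $G$, and $\mathbf e$ is the unit vector in the $\theta$ direction. Also
$$X_\alpha=p_\alpha S+\sqrt{p_\alpha(1-p_\alpha)}\;\xi_1,\qquad y_\alpha=\log p_\alpha+\theta+\sqrt{(1-p_\alpha)/p_\alpha}\;\zeta_1.\tag{5}$$
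For the entropy regularizer, $h^*(y)=\theta+f(\zeta)$, where
$$f(\zeta)=\log\sum_\beta p_\beta\exp\big((O'\zeta)_\beta/\sqrt{p_\beta}\big).$$
We have $\nabla f(0)=0$ and $\nabla^2f(0)=I$, and $\nabla f$ is Lipschitz. The strategy played is $x=p+P^{1/2}O'\nabla f(\zeta)$.

**Step 2: a convex potential.** Take $W$ and $T$ from Lemma A.2, for an $\varepsilon$ to be fixed below. For the moment replace $\tilde h^*(b-A^\top X)$ by
$$U=\tfrac12|\xi|^2+\sigma^2W(S,\xi/\sigma)+\tfrac12M\sigma^2S^2,\qquad M=\sup|\partial_t^2W|+2\sup|\partial_t\nabla_\xi W|^2.$$
The $\xi\xi$ block of the Hessian of $U$ is at least $\frac12I$, and the choice of $M$ makes its Schur complement nonnegative. So $U$ is convex, and its gradient is Lipschitz.

With $\hat\xi=\xi/\sigma$ and $\hat\zeta=\zeta/\sigma$, Hamilton's equations for $\theta+f(\zeta)+U$ are
$$\dot S=1,\qquad\dot{\hat\xi}=\frac{\nabla f(\sigma\hat\zeta)}\sigma,\qquad\dot{\hat\zeta}=-\hat\xi-\nabla_\xi W(S,\hat\xi),\qquad\dot\theta=-\sigma^2(\partial_tW+MS).$$
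Thus $S$ acts as a clock. Let $\sigma\to0$. For each value of $G$, the middle two equations converge locally uniformly to (4), and their solutions on $[0,T]$ are bounded by $C(1+|G|)$. So $(\hat\xi,\hat\zeta)(T)$ converges in $L^2$ to the solution of (4). Moreover $\Delta S(T)=\sigma$, and $(\theta(T)-\theta(0))/\sigma\to0$ in $L^2$. By (5),
$$\limsup_{\sigma\to0}\ \sigma^{-2}\Delta X_\alpha(T)\,\Delta y_\alpha(T)\le(p_\alpha+\varepsilon)(1+\varepsilon/\sqrt{p_\alpha}).$$

At time $0$ the vector field is $(1,0,0,0)+O(\sigma(1+|G|))$, and the score is $-G/\sigma$. The pairings that define $\mathcal I$ are directional derivatives of $\log\rho$, so they may be computed in these coordinates. Hence $\sigma^2I_V\to1$ and $\sigma^2I_{\mathbf e}=1$. Also $\mathbb E[x_\alpha(T)]\to p_\alpha$. Fixing $\varepsilon$ small, we obtain for all small $\sigma$
$$\Delta X_\alpha(T)\,\Delta y_\alpha(T)<(1+\delta)p_\alpha\sigma^2,\qquad\frac{\mathbb E[x_\alpha(T)]}{\sqrt{I_VI_{\mathbf e}}}>(1-\delta)p_\alpha\sigma^2.\tag{6}$$

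**Step 3: a finite game.** Fix such a $\sigma$, and regard $U$ as a function of $X$. Let $b_j-\langle a_j,X\rangle$, $j=1,2,\dots$, be its tangent planes at a dense sequence of points. Put
$$U_m(X)=\frac1m\log\sum_{j\le m}\exp\big(m(b_j-\langle a_j,X\rangle)\big).$$
Then $U_m=\tilde h^*(b-A^\top X)$, where $A$ has columns $a_1,\dots,a_m$ and $\tilde h$ is the negative entropy divided by $m$. We have
$$\max_{j\le m}(b_j-\langle a_j,X\rangle)\le U_m(X)\le U(X)+\frac{\log m}m,$$
so $U_m\to U$ pointwise. Pointwise convergence of differentiable convex functions to a differentiable limit implies locally uniform convergence of their gradients (Rockafellar, 1970, Theorem 25.7).

The same bounds give $|U_m(X)|\le C(1+|X|^2)$ uniformly in $m$. By convexity on the ball of radius $1+|X|$ around $X$, it follows that $|\nabla U_m(X)|\le C'(1+|X|)$. So the trajectories on $[0,T]$ are bounded by $C''(1+|G|)$, and by Gronwall's inequality they converge to those for $U$.

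By dominated convergence, every quantity in (6) converges as $m\to\infty$. Thus (6) holds for MWU in the game $A$ once $m$ is large. Since $\hbar\ge(I_VI_{\mathbf e})^{-1/2}$, both claims follow. ∎

## Appendix B. Proofs for Section 5.1

We treat continuous time and, in setting (S), both discretizations together, writing $Z_t=Z^j$ for $t=\eta j$. In all cases
$$Z_t=Z_0+t(\bar p,A\bar q),\qquad\tilde y_t=\tilde y_0-tA^\top\bar p,\tag{7}$$
where $\bar p,\bar q$ are the time averages of the strategies played. The *drift* up to time $t$ is $\sup_{r\le t}(H(Z_r)-H(Z_0))$. It is zero in continuous time.

For $(p,q)\in\mathcal P\times\mathcal Q$, the Fenchel coupling is
$$F_{p,q}(Z)=\big[h(p)+h^*(y)-\langle p,y\rangle\big]+\big[\tilde h(q)+\tilde h^*(\tilde y)-\langle q,\tilde y\rangle\big].$$
The equilibrium conditions give $\langle p,A\bar q\rangle\ge\langle\bar p,Aq\rangle$. So (7) yields
$$F_{p,q}(Z_t)\le F_{p,q}(Z_0)+H(Z_t)-H(Z_0).\tag{8}$$

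### B.1 Two lemmas

**Lemma B.1.** *If the drift up to time $t>0$ is at most $1$, then $\operatorname{dist}(Z_t,t\mathcal D)\le C(1+|Z_0|)$ and $|Z_t|\le C(1+t)(1+|Z_0|)$.*

*Proof.* In (S), $V$ is bounded, which gives the second claim. Each conjugate differs by a bounded amount from the largest coordinate of its argument. Inserting (7) into $H(Z_t)\le H(Z_0)+1$ gives
$$\big[\max_\beta(A\bar q)_\beta-v\big]+\big[v-\min_j(A^\top\bar p)_j\big]\le C(1+|Z_0|)/t.$$
Both brackets are nonnegative. Hoffman's (1952) bound says that the distance to a nonempty polyhedron is at most a constant times the largest violation of its constraints. Hence $\bar p$ and $\bar q$ are within $C'(1+|Z_0|)/t$ of $\mathcal P$ and $\mathcal Q$. The first claim now follows from (7).

In (U), both conjugates are strongly convex with Lipschitz gradients. Conservation of $H$ therefore gives $|y_t|+|\tilde y_t|\le C(1+|Z_0|)$. This bounds $V(Z_t)$, $A^\top X_t$, and the distance from $Z_t$ to $t\mathcal D=\ker A^\top\times\{0\}$, each by $C'(1+|Z_0|)$. ∎

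**Lemma B.2.** *For each $d\in\mathcal D$ and $\varepsilon>0$ there are $\varepsilon_0>0$ and a nonempty bounded open set $\Omega$ with the following property. If $Z_0\in\Omega$ and the drift up to time $t$ is at most $\varepsilon_0$, then $|V(Z_r)-d|\le\varepsilon$ for all $r\le t$, and $|Z_t-Z_0-td|\le2\varepsilon t$.*

*Proof.* Write $d=(p,Aq_0)$. We claim that $\inf_ZF_{p,q}=0$ for some $q\in\mathcal Q$ with $Aq=Aq_0$. The first bracket of $F_{p,q}$ depends only on $y$, and its infimum is $h(p)-h^{**}(p)=0$. The second depends only on $X$. It needs an argument, because $\tilde y$ is confined to an affine subspace.

In (S), let $q$ maximize $\langle b,q'\rangle-\tilde h(q')$ over $\{q'\in\Delta_m:Aq'=Aq_0\}$, which is a subset of $\mathcal Q$. The function
$$\langle b-A^\top X,q'\rangle-\tilde h(q')+\langle X,Aq_0\rangle$$
is affine in $X$, and is continuous and concave in $q'$ on the compact set $\Delta_m$. Sion's (1958) theorem lets us exchange $\inf_X$ and $\max_{q'}$, which gives
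$$\inf_X\big[\tilde h^*(b-A^\top X)+\langle X,Aq\rangle\big]=\langle b,q\rangle-\tilde h(q).$$
This says that the second bracket has infimum $0$.

In (U), the function $X\mapsto\tilde h^*(b-A^\top X)$ attains its minimum. At a minimizer, $q=\nabla\tilde h^*(\tilde y)$ satisfies $Aq=0$, and the second bracket vanishes. This proves the claim.

Let $\Omega$ be an open ball inside $\{F_{p,q}<\varepsilon_0\}$. By (8) and (1), $|x-p|^2+|\tilde x-q|^2\le4\varepsilon_0/\kappa$ at every state up to time $t$. For small $\varepsilon_0$ this gives the first assertion. Each block of $(Z_t-Z_0)/t$ is an average of the corresponding block of $V$ over these states, which gives the second. ∎

### B.2 Proof of Theorem 5.1

**Parts 1 and 2.** Let $|\ell|=1$. Lemma B.1 gives $\operatorname{Var}\langle\ell,Z_t\rangle\le C(1+t^2)$. If $\ell\perp L$, then $\langle\ell,\cdot\rangle$ is constant on $t\mathcal D$, and the same lemma gives $\operatorname{Var}\langle\ell,Z_t\rangle\le C$.

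Suppose instead that the projection of $\ell$ onto $L$ has length $\lambda>0$. Fix points $d_0,\dots,d_k\in\mathcal D$ that affinely span $\mathcal D$. There is $\gamma>0$, independent of $\ell$, such that $|\langle\ell,d_i-d_0\rangle|\ge\gamma\lambda$ for some $i$. Let $\Omega_0,\dots,\Omega_k$ be the sets of Lemma B.2 for these points, with $\varepsilon=\gamma\lambda/8$. They have positive probability because $\rho>0$.

Trajectories $Z$ and $Z'$ that start in $\Omega_0$ and $\Omega_i$ satisfy
$$|\langle\ell,Z_t-Z_t'\rangle|\ge\gamma\lambda t/2-C.$$
The variance is half the mean squared difference of two independent copies, so
$$\operatorname{Var}\langle\ell,Z_t\rangle\ge\tfrac12\Pr(Z_0\in\Omega_0)\Pr(Z_0\in\Omega_i)\,(\gamma\lambda t/2-C)_+^2.$$
This proves part 1. The sets depend on $\ell$ only through $\lambda$, so the bound is uniform over unit vectors in $L$. The Courant–Fischer theorem, applied to $L$ and $L^\perp$, gives part 2.

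**Part 3 in (S).** We use Theorem 5.3(1), whose proof is independent of this appendix. It bounds $\Delta y_\alpha$ from below directly.

Suppose $p_\alpha>0$ for some $p\in\mathcal P$. Lemma B.2 gives a set of positive probability on which $x_\alpha(t)\ge p_\alpha/2$ for all $t$. So $\inf_t\mathbb E[x_\alpha(t)]>0$, and Theorem 5.3(1) bounds $\Delta X_\alpha$ from below.

Otherwise $p_\alpha=0$ on all of $\mathcal P$, and Lemma B.1 gives $X_\alpha(t)\le2C$ for all $t$ whenever $|Z_0|\le1$. On the other hand $X_\alpha$ is nondecreasing, so it stays above $2C+1$ if it starts there. Both events have positive probability, so the variance is bounded below uniformly in $t$.

**Part 3 in (U).** Let $Z^\perp$ be the projection of $Z$ onto $L^\perp=(\ker A^\top)^\perp\times\mathbb R^n$. It obeys an autonomous, Lipschitz, divergence-free equation, and $Z_0^\perp$ has a density. By absolute continuity and volume preservation, there is $\delta>0$ such that $\Pr(Z_t^\perp\in B)\le\frac14$ for all $t$ and all sets $B$ of volume at most $\delta$. By Lemma B.1, there is $R$ with $\Pr(|Z_t^\perp|>R)\le\frac14$ for all $t$.

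For small $\varepsilon$, every slab of half-width $\varepsilon$ meets the ball of radius $R$ in volume at most $\delta$. Hence $\operatorname{Var}\langle\ell,Z_t\rangle\ge\varepsilon^2/2$ for all $t$ and all unit $\ell\in L^\perp$. This covers every coordinate orthogonal to $L$. For any other coordinate the variance is continuous in $t$, is positive because $Z_t$ has a density, and tends to infinity by part 1. ∎

### B.3 Proof of Theorem 5.2

The proof of parts 1 and 2 above applies unchanged as long as the drift is at most a fixed $\varepsilon_0\in(0,1]$ for all initial states. Here $\varepsilon_0$ does not depend on $\eta$.

In either scheme one step equals $\eta V+O(\eta^2)$. Since $\nabla H$ is bounded and Lipschitz and $\langle\nabla H,V\rangle=0$, each step changes $H$ by $O(\eta^2)$. This covers $j\le c/\eta^2$.

For alternating MWU we use Nan & Kroer (2026, Lemma 3.6 and Proposition 4.1). Let $C_0=384\max(\|A\|_{\mathrm{op}},1)$, let $N\ge0$ be an integer, and let $\eta\le1/(16C_0(N+2))$. They construct a function that is everywhere within $\frac{64}3C_0^2\eta$ of $H$ and changes by at most $16e^2C_0^2\eta\,4^{-(N+1)}$ per step. Take $N=\lfloor1/(16C_0\eta)\rfloor-2$. The drift is then $O(\eta)$ for $j\le4^N$, and $4^N\ge e^{c/\eta}$ for small $\eta$. ∎

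## Appendix C. Proofs for Section 5.2

### C.1 Proof of Theorem 5.3

**Lemma C.1.** *Let $\rho$ be regular, let $g$ be a Lipschitz function, and let $Y$ be a bounded, Lipschitz, divergence-free vector field. Then, at $Z_0$,*
$$\mathbb E\langle Y,s\rangle=0,\qquad\mathbb E\langle\nabla g,Y\rangle=-\operatorname{Cov}(g,\langle Y,s\rangle).$$

*Proof.* Let $\chi$ be a smooth compactly supported function equal to $1$ near the origin, and put $\chi_R=\chi(\cdot/R)$. The field $\chi_Rg\rho Y$ is Lipschitz with compact support, so its divergence integrates to zero:
$$\mathbb E\big[\chi_R(\langle\nabla g,Y\rangle+g\langle Y,s\rangle)\big]+\mathbb E\big[g\langle\nabla\chi_R,Y\rangle\big]=0.$$
Both $g$ and $s$ are square-integrable, and $|\nabla\chi_R|=O(1/R)$. Letting $R\to\infty$ gives $\mathbb E\langle\nabla g,Y\rangle=-\mathbb E[g\langle Y,s\rangle]$. The case $g=1$ gives the first claim, and the second follows. ∎

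**Inequality (2) and part 1.** The flow satisfies $\phi_t\circ\phi_r=\phi_r\circ\phi_t$. Since $V(z+c\mathbf e)=V(z)$, it also satisfies $\phi_t(z+c\mathbf e)=\phi_t(z)+c\mathbf e$. Differentiate in $r$ and in $c$ at $0$. Wherever $\phi_t$ is differentiable, which is almost everywhere, we get
$$D\phi_t(z)V(z)=V(\phi_t(z)),\qquad D\phi_t(z)\,\mathbf e=\mathbf e.$$

Apply Lemma C.1 with $g\in\{X_\alpha\circ\phi_t,\ y_\alpha\circ\phi_t\}$ and $Y\in\{V,\mathbf e\}$. The cross-covariance matrix of $(X_\alpha(t),y_\alpha(t))$ with $(\langle V,s\rangle,\langle\mathbf e,s\rangle)$ is $-M$, where
$$M=\begin{pmatrix}\mathbb E[x_\alpha(t)]&0\\ \mathbb E[(A\tilde x(t))_\alpha]&1\end{pmatrix}.$$
Cauchy–Schwarz applied to the two diagonal entries gives part 1.

Let $\Sigma_\alpha(t)$ be the covariance matrix of $(X_\alpha(t),y_\alpha(t))$. Cauchy–Schwarz for Gram determinants, that is, in the exterior square of $L^2$, gives
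$$(\mathbb E[x_\alpha(t)])^2=(\det M)^2\le\det\Sigma_\alpha(t)\cdot\det\mathcal I.$$
Because $\sum_\alpha\mathbb E[x_\alpha(t)]=1$, this forces $\det\mathcal I>0$. Inequality (2) follows.

**Part 2.** Write $Z_0=\mu+\Sigma^{1/2}G$ and $Y(G)=\Sigma^{-1/2}V(Z_0)$. Then $\langle V,s\rangle=-\langle Y,G\rangle$ and $\operatorname{div}Y=0$. For a Lipschitz field and a standard Gaussian $G$,
$$\mathbb E(\langle Y,G\rangle-\operatorname{div}Y)^2=\mathbb E|Y|^2+\mathbb E\operatorname{tr}\big((DY)^2\big)$$
(Nualart, 2006, Proposition 1.3.1). Let $U(X)=\tilde h^*(b-A^\top X)$. The matrix $DY$ is similar to
$$DV=\begin{pmatrix}0&\nabla^2h^*\\-\nabla^2U&0\end{pmatrix}.$$
Both Hessians are positive semidefinite almost everywhere, so
$$\operatorname{tr}\big((DY)^2\big)=-2\operatorname{tr}(\nabla^2h^*\,\nabla^2U)\le0.$$
Hence $I_V\le\mathbb E[V^\top\Sigma^{-1}V]\le(1+a^2)/\sigma^2$. Also $I_{\mathbf e}=\mathbf e^\top\Sigma^{-1}\mathbf e\le n/\sigma^2$. This proves part 2. Part 3 was proved in Appendix A.3. ∎

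### C.2 Proof of Corollary 5.4

The upper bound is the value at $t=0$. For the lower bound, fix $q\in\mathcal Q$. The first bracket of $F_{p,q}$ is $\mathrm{KL}(p\,\|\,x)$, which is at least $p_\alpha\log(1/x_\alpha)-\log n$. The second bracket is nonnegative. By (8) and Jensen's inequality,
$$\mathbb E[x_\alpha(t)]\ge\exp\Big(-\frac{\mathbb E F_{p,q}(Z_0)+\log n}{p_\alpha}\Big).$$
Since $F_{p,q}$ is Lipschitz, $\mathbb EF_{p,q}(Z_0)$ is bounded uniformly for $\sigma\le1$. Now apply (2) and Theorem 5.3(2). ∎

### C.3 Proof of Proposition 5.5

Let $\Phi$ be the one-step map. It is Lipschitz and commutes with translation by $\mathbf e$. Lemma C.1 with $Y=\mathbf e$ therefore gives $\Delta y_\alpha^j\ge\sigma/\sqrt n$.

For $X_\alpha$ we replace the Cramér–Rao inequality by its finite-difference form (Chapman & Robbins, 1951). The map $\Phi-\mathrm{id}$ is bounded by $C\eta$ and is $C\eta$-Lipschitz. So for small $\eta$, $\Phi$ is a bi-Lipschitz bijection with $|\log\det D\Phi|\le C\eta$.

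Let $\rho_1$ be the density of $\Phi(Z^0)$, and put $g=X_\alpha\circ\Phi^j$. Then
$$\eta\,\mathbb E[x_\alpha^j]=\int(g-\mathbb Eg)(\rho_1-\rho)\le\Delta X_\alpha^j\,\Big(\int\frac{\rho_1^2}\rho-1\Big)^{1/2}.$$

Put $r(z)=\rho(\Phi(z))\det D\Phi(z)/\rho(z)$. Changing variables gives $\mathbb E[r]=1$ and $\int\rho_1^2/\rho=\mathbb E[1/r]$. With $G=(Z^0-\mu)/\sigma$ and $\eta\le\sigma\le1$, the Gaussian form of $\rho$ gives $|\log r|\le C(\eta/\sigma)(1+|G|)$. Therefore
$$\int\frac{\rho_1^2}\rho-1=\mathbb E\big[r+r^{-1}-2\big]\le\mathbb E\big[(\log r)^2e^{|\log r|}\big]\le C'\,\frac{\eta^2}{\sigma^2}.$$
Thus $\Delta X_\alpha^j\ge\sigma\,\mathbb E[x_\alpha^j]/\sqrt{C'}$. Multiplying the two bounds proves the proposition. ∎
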